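# Tree Edit Distance in Matrix Multiplication Time When One Tree Is Shallow

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fastest known algorithm for unweighted tree edit distance (TED) on $n$-node trees takes $\tilde O(n^{(3+\omega)/2})$ time [Nogler, Polak, Saha, Vassilevska Williams, Xu, Ye, STOC 2025], where $\omega$ is the matrix multiplication exponent. We show that this exponent can be the true one only if both trees are deep. If one tree has height $h$ and the other is arbitrary, we compute TED deterministically in $h^2n^{\omega+o(1)}$ time. For $h=n^{o(1)}$ and $\omega\le 9/4$, the exponent drops from $2.625$ to $2.25$. The algorithm also handles integer costs up to $W$, at the price of a factor $W$.

The exponent $\omega$ is conditionally optimal. Under the $k$-Clique Hypothesis, unweighted TED needs $n^{\omega-o(1)}$ time even if one tree has height $n^{\gamma}$, for any fixed $\gamma>0$. With costs at most $16$, TED is as hard as triangle detection when one forest has height two. With large costs, it is as hard as minimum-weight triangle when one tree is a star.

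Our main tool is a min-plus product algorithm for matrices that satisfy the Monge inequality up to an additive error $\delta$. It runs in $\delta n^{\omega+o(1)}$ time.

## 1 Introduction

The tree edit distance between two ordered labeled forests is the least cost of node insertions, deletions and relabelings that turn one into the other. In unweighted TED, each operation costs one. Starting with Tai [Tai79], dynamic programming brought the running time down to $O(n^3)$ [ZS89, Kle98, DMRW10]. Mao [Mao21] then gave a truly subcubic algorithm for the unweighted problem.

Nogler, Polak, Saha, Vassilevska Williams, Xu and Ye [NPSVXY25] reduced TED tightly to min-plus product. For general costs, this gives the running time of All-Pairs Shortest Paths (APSP), now known to be truly subcubic [AV26]. For unit costs, the matrices are bounded and monotone. Their product takes $n^{(3+\omega)/2+o(1)}$ time [CDXZ22, JPSX26], a bound that has not moved since 2022. On the other side, Hu, Kociumaka, Nogler and Saha [HKNS26] report no lower bound for unweighted TED beyond the quadratic one for strings.

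> *Question 1: Does unweighted TED need monotone min-plus products, or does ordinary matrix multiplication suffice?*

The complexity of TED also depends on the shapes of the trees. The algorithm of Zhang and Shasha [ZS89] takes $O(n^2dd')$ time on heights $d$ and $d'$. It is fast when both trees are shallow, but the bound is cubic for a deep tree and a star. The hard instances of Bringmann, Gawrychowski, Mozes and Weimann [BGMW20] consist of two deep trees, so they leave this case open.

> *Question 2: What is the complexity of TED when only one tree is shallow?*

| Work | Costs | Heights | Complexity |
|---|---|---|---|
| [ZS89] | arbitrary | $d$ and $d'$ | $O(n^2dd')$ |
| [DMRW10] | arbitrary | arbitrary | $O(n^3)$ |
| [NPSVXY25] | arbitrary | arbitrary | APSP time |
| [NPSVXY25] | unit | arbitrary | $\tilde O(n^{(3+\omega)/2})$ |
| **This work** | **integers $\le W$** | **one at most $h$** | $Wh^2n^{\omega+o(1)}$ |
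| **This work** | **unit** | **one at most $n^\gamma$** | **no $O(n^{\omega-\varepsilon})$ under $k$-Clique** |
| **This work** | **integers $\le 16$** | **one equal to $2$** | **as hard as triangle detection** |

*Table 1: Bounds for TED on forests with at most $n$ nodes.*

**Our Results.** We answer Question 2, and we answer Question 1 whenever one of the trees is shallow.

**Main Theorem 1.** *Let $F$ and $G$ be forests with at most $n$ nodes each, one of which has height at most $h$. Let all costs be integers in $[0..W]$, where $1\le W\le n^{O(1)}$. Their tree edit distance can be computed deterministically in $Wh^2n^{\omega+o(1)}$ time.*

For unit costs, this is polynomially faster than $n^{(3+\omega)/2}$ whenever $h\le n^{(3-\omega)/4-\varepsilon}$. With the recent bound $\omega\le 9/4$ [OAI26, Pas26], the threshold is $n^{3/16}$. None of our proofs depends on the value of $\omega$.

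The algorithm rests on a new tractable case of min-plus product. We state it for the max-plus product $(A\star B)[i,j]=\max_k(A[i,k]+B[k,j])$; negating all entries gives the min-plus version. Call a matrix $A$ *$\delta$-Monge* if
$$A[i,k]+A[i',k']\ \ge\ A[i,k']+A[i',k]-\delta\qquad\text{for all } i\le i',\ k\le k'.$$

**Main Theorem 2.** *For $\delta\ge1$, the max-plus product of two $\delta$-Monge $n\times n$ integer matrices can be computed deterministically in $\delta n^{\omega+o(1)}$ time.*

The entries may be arbitrary integers that fit in $O(1)$ words. Every matrix with entries in $[0..W]$ is $2W$-Monge, so the theorem extends the classical bound for small entries [AGM97] with the same dependence on the parameter.

Our third theorem supplies the matching lower bounds.

**Main Theorem 3.**

1. *Let $dd'\le N$. Triangle detection in a tripartite graph with parts of sizes $dd',N,N$ reduces in $O(N^2)$ time to TED on forests with $O(N)$ nodes, heights $d+3$ and $d'+1$, and integer costs at most $16$.*
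2. *Minimum-weight triangle on $N$ vertices reduces in $O(N^2)$ time to weighted TED between an $O(N)$-node forest and an $O(N)$-node star.*
3. *For fixed $t$, detecting a $3t$-clique in a $\rho$-vertex graph reduces in $\tilde O(\rho^{t+2})$ time to unweighted TED on forests with $\Theta(\rho^{t+2})$ nodes in total, one of which has height $O(\rho^2)$.*

*All the cost functions are metrics.*

The $k$-Clique Hypothesis states that there are no $k\ge3$ and $\varepsilon>0$ for which $k$-cliques can be detected in $O(\rho^{\omega k/3-\varepsilon})$ time; see [NP85, ABV15].

**Corollary 1.1.** *Assume the $k$-Clique Hypothesis and fix $\gamma>0$. The exponent of unweighted TED on instances with one forest of height at most $n^\gamma$ lies between $\omega$ and $\omega+2\gamma$.*

The upper bound is Main Theorem 1. For the lower bound, an $O(n^c)$ algorithm detects $3t$-cliques in $\tilde O(\rho^{c(t+2)})$ time for all large $t$. If $c<\omega$, then $c(t+2)<\omega t$ for large $t$.

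Part 1 of Main Theorem 3 also shows that the Zhang–Shasha bound is optimal among combinatorial algorithms whenever $dd'\le n$. Split one part of a tripartite graph into groups of $dd'$ vertices. A combinatorial $O(n^{2-\varepsilon}dd')$ algorithm for TED would then detect triangles in truly subcubic time. This would give truly subcubic combinatorial Boolean matrix multiplication [VW18].

**What remains open.** We do not improve the exponent $(3+\omega)/2$ for two deep trees. There our bound on the Monge error is linear in $n$, and Main Theorem 2 gives nothing.

**Other related works.** We use the similarity formulation and bi-order indexing of [Mao21]. Tables of border-to-border values, and cutting the larger forest down to the size of the smaller one, come from [NPSVXY25]. Our clusters are a variant of top trees [AHLT05]; related decompositions appear in [DGHKS23, HKNS26].

That crossing paths give exact Monge matrices for strings is classical [AALM90]. Subtracting row and column offsets to make entries small is a standard step in structured min-plus products [BGSV19, VX20]. Chen [Che26] studies matrices with *few* violations of the adjacent Monge inequalities. Ours may have violations everywhere, but each one is small.

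Large weights that force the shape of a mapping are used in [BGMW20], and encoding small cliques by string gadgets goes back to [ABV15]. Clique-based lower bounds for *dynamic* TED appear in [HNS26].

## 2 Technical Overview

### 2.1 Similarity matrices are almost Monge

A mapping between two subforests traces a monotone path in a grid indexed by the Euler tours of $F$ and $G$. For strings, two paths that cross can exchange their tails, which gives the Monge inequality. For forests, the exchange destroys the matched pairs that are open at the crossing point. These pairs form a chain of ancestors in both forests, so each path has at most $h$ of them. Hence similarity matrices are $O(Wh)$-Monge.

### 2.2 Multiplying almost Monge matrices

Divide the triples $(i,k,j)$ into cubes of side $\ell$. On a *light* cube, both matrices equal a row offset plus a column offset, up to an error $\tilde O(\delta)$. Such a cube is handled by one product with small entries.

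The other cubes are *heavy*. A heavy cube cannot lie between two nearly optimal triples in the direction $(1,-1,1)$. This lets us discard all but four heavy cubes on each line in that direction. We recurse on the $O((n/\ell)^2)$ that remain, so scale $\ell$ costs about $(n/\ell)^2\delta\ell^\omega$.

### 2.3 From products to TED

The reduction of [NPSVXY25] also multiplies auxiliary matrices, such as distances in alignment graphs with a part cut out. The exchange argument does not apply to them. We therefore use a scheme in which every factor consists of true similarities.

We build the shallow forest by concatenating forests and adding roots. While the current piece has about $\sigma$ nodes, the deep forest is cut into clusters of at most $\sigma$ nodes.

### 2.4 Lower bounds

A five-node tree can be matched against one, two or three consecutive leaves. A sequence of such trees therefore simulates a walk with steps $1$, $2$ and $3$. Walks of slope $3$ and slope $1$ can cross without sharing a point, and steps of size $2$ switch between them. Three switches spell out a path with three edges. One matched pair of internal nodes fixes both ends of the walk and closes the triangle.

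### 2.5 Organization of the paper

Section 3 fixes notation. Sections 4, 5 and 6 prove Main Theorems 2, 1 and 3, respectively.

## 3 Preliminaries

We write $[a..b]$ and $[a..b)$ for integer intervals. We work on a word RAM with constant-time access to costs. Fix $\varepsilon>0$ and put $\hat\omega=\omega+\varepsilon$. The *height* of a forest is the largest number of nodes on a root-to-leaf path.

**Mappings and similarity.** A *mapping* between $F$ and $G$ is a one-to-one set of node pairs that preserves ancestry and left-to-right order in both directions. The edit distance is the minimum, over all mappings, of the cost of relabeling the paired nodes and deleting or inserting the others [Tai79]. Let
$$\eta(u,v)=\mathrm{del}(u)+\mathrm{ins}(v)-\mathrm{relabel}(u,v).$$
The *similarity* $\mathrm{sim}(F,G)$ is the largest total $\eta$-weight of a mapping. Thus
$$\mathrm{ed}(F,G)=\sum_{u\in F}\mathrm{del}(u)+\sum_{v\in G}\mathrm{ins}(v)-\mathrm{sim}(F,G).$$
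Pairs can be dropped from a mapping, so we may replace negative values of $\eta$ by $0$. Then $0\le\eta\le 2W$. For unit costs, $\eta$ is $2$ on equal labels and $1$ otherwise.

**Bi-order traversal.** Write $F$ as a balanced string of parentheses, one pair per node. The positions between parentheses, including the two ends, are the *cuts* $0,\dots,2|F|$. For a node $u$, let $\mathsf l(u)$ be the cut just before its opening parenthesis and $\mathsf r(u)$ the cut just after its closing one. The node *straddles* a cut $z$ if $\mathsf l(u)<z<\mathsf r(u)$. The subforest $F[x..x')$ consists of the nodes with $x\le\mathsf l(u)$ and $\mathsf r(u)\le x'$.

A *point* is a pair $p=(x,y)$ of a cut of $F$ and a cut of $G$. Points are compared coordinatewise. For $p=(x,y)$ and $q=(x',y')$, let
$$S(p,q)=\mathrm{sim}\big(F[x..x'),\,G[y..y')\big)$$
if $p\le q$, and let $S(p,q)=-\infty$ otherwise.

**Proposition 3.1** (cf. [Mao21, NPSVXY25]). *Let $p=(x,y)\le q=(x',y')$.*

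1. *For every point $z$, we have $S(p,q)\ge S(p,z)+S(z,q)$.*
2. *If $x\le c\le x'$ and no node of $F[x..x')$ straddles $c$, then equality holds for some point $z=(c,t)$. The same is true with the roles of $F$ and $G$ exchanged.*

*Proof.* For (1), take the union of two mappings. For (2), split an optimal mapping according to the side of $c$ on which the $F$-node lies. The $G$-nodes of the left part are all to the left of those of the right part, so some cut $t\in[y..y']$ separates them. ∎

Our algorithms use one external result.

**Theorem 3.2** ([AGM97]). *The max-plus product of two $\ell\times\ell$ integer matrices with entries in $[-R..R]$ can be computed deterministically in $\tilde O(R\,\ell^{\hat\omega})$ time.*

## 4 Reduction from Almost Monge Products to Matrix Multiplication

In this section we prove Main Theorem 2. For a rectangle of indices, define
$$\square A([i,i']\times[k,k'])=A[i,k]+A[i',k']-A[i,k']-A[i',k].$$
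So $A$ is $\delta$-Monge exactly when $\square A\ge-\delta$ on all rectangles.

The quantity $\square A$ is additive when a rectangle is cut in two. A rectangle $R$ can be cut into any given subrectangle $R'$ and four others. Therefore
$$-\delta\le\square A(R')\le\square A(R)+4\delta\qquad\text{for }R'\subseteq R.\tag{1}$$

**Lemma 4.1.** *If $A$ and $B$ are $\delta$-Monge, then so is $C=A\star B$.*

*Proof.* Let $i\le i'$ and $j\le j'$. Choose $k$ attaining $C[i,j']$ and $k'$ attaining $C[i',j]$. If $k\le k'$, use
$$B[k,j']+B[k',j]\le B[k,j]+B[k',j']+\delta.$$
If $k>k'$, use
$$A[i,k]+A[i',k']\le A[i,k']+A[i',k]+\delta.$$
In both cases $C[i,j']+C[i',j]\le C[i,j]+C[i',j']+\delta$. ∎

Repeating the last row or column preserves the $\delta$-Monge property. We may therefore assume that all indices range over $[0..N]$, where $N=O(n)$ is a power of two.

Let $C=A\star B$. The *value* of a triple $(i,k,j)$ is $A[i,k]+B[k,j]$, and its *slack* is $C[i,j]$ minus its value. Put $\lambda=\delta(\log_2N+1)$, and call a triple *good* if its slack is at most $\lambda$.

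### 4.1 Approximate witnesses

**Lemma 4.2.** *In $O(N^2\log N)$ time we can find indices $\kappa(i,j)$ such that every triple $(i,\kappa(i,j),j)$ is good.*

*Proof.* Fix $i$ and use the usual divide and conquer for Monge matrices. Given a range of columns and a range of inner indices, take the middle column $j$. Let $\kappa(i,j)=k$ be its best inner index within the range. Recurse on the smaller columns with the indices at most $k$, and on the larger columns with the indices at least $k$.

Suppose this step removes an index $k'$ for a column $j'$. The $\delta$-Monge property of $B$ gives
$$B[k,j']-B[k',j']\ge B[k,j]-B[k',j]-\delta.$$
Since $k$ is at least as good as $k'$ for column $j$, it is within $\delta$ of $k'$ for column $j'$. So each level of recursion loses at most $\delta$. There are at most $\log_2N+1$ levels, and each takes $O(N)$ time. ∎

### 4.2 Light and heavy cubes

Write $(i,k,j)\preceq(i',k',j')$ if $i\le i'$, $j\le j'$ and $k\ge k'$. A *cube* of side $\ell$ is a set
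$$X=I\times K\times J=[i_0..i_0+\ell]\times[k_0..k_0+\ell]\times[j_0..j_0+\ell],$$
where $\ell$ is a power of two dividing $i_0$, $k_0$ and $j_0$. Its least and greatest elements under $\preceq$ are
$$X^-=(i_0,k_0+\ell,j_0),\qquad X^+=(i_0+\ell,k_0,j_0+\ell).$$
Let $\tau=2\lambda+8\delta$. The cube is *heavy* if $\square A(I\times K)+\square B(K\times J)>\tau$, and *light* otherwise. This can be tested in constant time.

**Lemma 4.3.** *If $X$ is heavy, there are no good triples $t,t'$ with $t\preceq X^-$ and $X^+\preceq t'$.*

*Proof.* Suppose $t=(i,k,j)$ and $t'=(i',k',j')$ are such triples. Exchanging their middle indices increases the sum of their values by
$$\square A([i,i']\times[k',k])+\square B([k',k]\times[j,j']).$$
This increase is at most the sum of the two slacks, hence at most $2\lambda$. The two rectangles contain $I\times K$ and $K\times J$. By (1), $\square A(I\times K)+\square B(K\times J)\le2\lambda+8\delta$, so $X$ is light. ∎

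**Lemma 4.4.** *For a light cube of side $\ell$, the product of the corresponding submatrices of $A$ and $B$ can be computed in $\tilde O(\tau\ell^{\hat\omega})$ time.*

*Proof.* Each of $\square A(I\times K)$ and $\square B(K\times J)$ is at most $\tau+\delta$, because the other is at least $-\delta$. We have
$$A[i,k]=A[i,k_0]+A[i_0,k]-A[i_0,k_0]+a_{ik},\qquad a_{ik}=\square A([i_0,i]\times[k_0,k]).$$
By (1), $a_{ik}\in[-\delta,\tau+5\delta]$. The matrix $B$ decomposes in the same way. So the value of $(i,k,j)$ has the form
$$r_i+c_j+g_k+a_{ik}+b_{kj},$$
where all $a_{ik}$ and $b_{kj}$ lie in an interval of length $\tau+6\delta$.

An index $k$ with $g_k<\max g-2(\tau+6\delta)$ is never optimal within the cube, so we drop it. We subtract $\max g$ from the remaining $g_k$ and add the result to $a_{ik}$. All entries are now $O(\tau)$ in absolute value, and Theorem 3.2 applies. ∎

### 4.3 Proof of Main Theorem 2

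Start with all outputs equal to $-\infty$ and with the single cube of side $N$ *active*. For $\ell=N,N/2,\dots,1$, process the active cubes of side $\ell$ as follows.

1. Evaluate each light cube by Lemma 4.4, and update the outputs by taking maxima.
2. Group the heavy cubes into *diagonals*, that is, classes under translation by multiples of $(\ell,-\ell,\ell)$. Discard some of them by the rule below.
3. Activate the eight half-size subcubes of each surviving heavy cube. If $\ell=1$, evaluate the cube directly instead.

The *anchor* of a triple $z=(i,k,j)$ is the good triple $(i,\kappa(i,j),j)$. Call $z$ *early* if its anchor is $\preceq z$, and *late* otherwise. The anchor of a late triple is $\succeq z$.

Let $X_1,\dots,X_r$ be the active heavy cubes of one diagonal, ordered so that $X_a^+\preceq X_{a+1}^-$. We discard $X_b$ if $X_a^-$ is early for some $a<b$, or if $X_a^+$ is late for some $a>b$. Two scans of the list apply this rule.

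**Correctness.** Suppose $a<b$ and $X_a^-$ is early. Its anchor is a good triple $\preceq X_a^-$, and every triple of $X_b$ is $\succeq X_a^+$. By Lemma 4.3, $X_b$ contains no good triple. The other case is symmetric. Hence every triple of slack zero lies in some evaluated cube.

**Running time.** At most four heavy cubes survive on each diagonal. To see this, suppose $Y_1,\dots,Y_5$ survive, in this order. Since $Y_1$ survives, $Y_2^+$ is early. Since $Y_5$ survives, $Y_4^-$ is late. The anchors of these two corners contradict Lemma 4.3 for $Y_3$.

There are $O((N/\ell)^2)$ diagonals, so $O((N/\ell)^2)$ cubes are active at each scale. The total time is
$$\sum_\ell\tilde O\big((N/\ell)^2\,\tau\,\ell^{\hat\omega}\big)=\tilde O(\delta N^{\hat\omega}).\qquad∎$$

## 5 Reduction from Tree Edit Distance to Almost Monge Products

In this section we prove Main Theorem 1. By symmetry, let $F$ be the forest of height at most $h$. Put $\delta=4Wh$.

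### 5.1 Similarities between two sides

A *side* is a set of consecutive points on a horizontal or vertical line. We order a horizontal side by increasing $x$ and a vertical side by decreasing $y$. So if $p$ precedes $p'$ on a side, then $p_x\le p'_x$ and $p_y\ge p'_y$. For sides $\Sigma,\Sigma'$, let $S[\Sigma,\Sigma']$ be the matrix of values $S(p,q)$ with $p\in\Sigma$ and $q\in\Sigma'$.

**Lemma 5.1.** *Let $p$ precede $p'$ on one side, and let $q$ precede $q'$ on another. If $p\le q'$ and $p'\le q$, then*
$$S(p,q)+S(p',q')\ge S(p,q')+S(p',q)-\delta.$$

*Proof.* Take an optimal mapping for $S(p,q')$. Each of its pairs $(u,v)$ has a *start* $(\mathsf l(u),\mathsf l(v))$ and an *end* $(\mathsf r(u),\mathsf r(v))$. A mapping preserves ancestry and order, so all these points form a chain under $\le$. Choose a monotone lattice path from $p$ to $q'$ through all of them. Choose a path from $p'$ to $q$ in the same way.

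Both paths lie in the rectangle with corners $(p_x,p'_y)$ and $(q'_x,q_y)$. The first joins its left and right borders, and the second joins its bottom and top borders. So they share a lattice point $z$.

Remove from the first mapping every pair whose start and end lie strictly on opposite sides of $z$ along the path. No removed pair is to the left of another. Their $F$-nodes therefore form a chain of ancestors, and there are at most $h$ of them. Every other pair lies entirely before $z$ or entirely after it. Thus
$$S(p,q')\le S(p,z)+S(z,q')+2Wh.$$
Likewise $S(p',q)\le S(p',z)+S(z,q)+2Wh$. Add the two inequalities and apply Proposition 3.1(1). ∎

**Corollary 5.2.** *Let $\Sigma_0,\dots,\Sigma_j$ be sides with $O(\sigma)$ points each, where $j\le n^{O(1)}$. Given the factors, the product $S[\Sigma_0,\Sigma_1]\star\dots\star S[\Sigma_{j-1},\Sigma_j]$ can be computed in $\tilde O(j\,\delta\sigma^{\hat\omega})$ time.*

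*Proof.* We first remove the infinite entries from each factor. Let its rows be $p_1,p_2,\dots$ and its columns $q_1,q_2,\dots$. The infinite entries form $U\cup V$, where
$$U=\{(i,k):(p_i)_y>(q_k)_y\},\qquad V=\{(i,k):(p_i)_x>(q_k)_x\}.$$
The set $U$ is closed under decreasing $i$ and increasing $k$. The set $V$ is closed under the opposite moves. Define
$$\pi(i,k)=|\{(a,b)\in U:a\ge i,\ b\le k\}|+|\{(a,b)\in V:a\le i,\ b\ge k\}|.$$
Then $\pi$ is positive exactly on $U\cup V$. Replace each infinite entry by $-L\pi(i,k)$, where $L=4Wnj$.

We claim that the new matrix is $\delta$-Monge. For $i<i'$ and $k<k'$, the value of $\square(-\pi)$ on $[i,i']\times[k,k']$ is
$$|U\cap([i..i')\times(k..k'])|+|V\cap((i..i']\times[k..k'))|.$$
If some corner of the rectangle is infinite, then $(i,k')\in U$ or $(i',k)\in V$, so this value is at least $1$. Finite similarities lie in $[0..2Wn]$, so $\square$ of the new matrix is at least $L-4Wn\ge0$. If all four corners are finite, Lemma 5.1 applies. This proves the claim.

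Multiply the new matrices by Main Theorem 2. All partial products are $\delta$-Monge by Lemma 4.1. A sum that uses a replaced entry is negative, and every other sum is nonnegative. So negative outputs stand for $-\infty$, and the others are exact. ∎

### 5.2 A decomposition scheme for the deep forest

A *cluster* of $G$ is a set of nodes of one of two types.

- **Type I** is a nonempty sequence of consecutive sibling subtrees. Its parentheses occupy one interval of cuts, called its *segment*.
- **Type II** is given by a node $v$ and a node $w$ in the subtree of $v$, possibly $w=v$. It consists of the subtree of $v$ without the proper descendants of $w$. Its *segments* are $[\mathsf l(v)..\mathsf l(w)+1]$ and $[\mathsf r(w)-1..\mathsf r(v)]$. The interval between them is its *hole*.

The *span* of a cluster runs from its first cut to its last. Spans and holes contain balanced strings.

**Lemma 5.3.** *A cluster $C$ with $c\ge2$ nodes can be partitioned in $O(c)$ time into $O(1)$ clusters with at most $c/2$ nodes each. Each of their segments lies within a segment of $C$. If $C$ has type II, one of them has the same hole as $C$.*

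*Proof.* Cut the segments of $C$ into $O(1)$ blocks of at most $\lfloor c/2\rfloor$ parentheses. Call a node *long* if its two parentheses lie in different blocks.

For two distinct blocks, the nodes that open in the first and close in the second form a downward path. If this path is nonempty, take the type II cluster given by its top and bottom nodes. Its segments lie in those two blocks. They begin and end with parentheses of the path and contain no parenthesis of any other long node. Hence the clusters obtained from different pairs of blocks are disjoint.

A node that is not long encloses no parenthesis of a long node. So every maximal remaining interval of a block is balanced, and we take it as a type I cluster.

Each new cluster lies within two blocks and thus has at most $c/2$ nodes. If $C$ has type II, its node $w$ is long and is the bottom of its path. That path gives the cluster with the same hole. ∎

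Apply the lemma recursively, starting from $G$, and call the parts of a cluster its *children*. For a power of two $\sigma\le 2n$, let $\mathcal C_\sigma$ be the set of maximal clusters in this hierarchy that have at most $\sigma$ nodes. It partitions $G$ and has three further properties.

- **(C1)** $|\mathcal C_\sigma|=O(n/\sigma)$. Indeed, the clusters with size in $(2^j\sigma,2^{j+1}\sigma]$ are disjoint, and each has $O(1)$ children.
- **(C2)** Each cluster of $\mathcal C_{2\sigma}$ belongs to $\mathcal C_\sigma$ or has all its children in $\mathcal C_\sigma$.
- **(C3)** The hole of a cluster of $\mathcal C_\sigma$ is a concatenation of spans of clusters of $\mathcal C_\sigma$. Each cluster occurs in at most one such concatenation.

For (C3), note that a hole is balanced and is enclosed by the two parentheses of $w$. Any other cluster with a parenthesis in the hole therefore lies entirely in it. So spans are nested or disjoint, and we take the maximal spans inside the hole.

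A *piece* $P$ is a sequence of consecutive sibling subtrees of $F$. It occupies an interval of cuts $[a..b]$. For a cluster $C$, the *ports* of $(P,C)$ are the points on the borders of the one or two rectangles $[a..b]\times(\text{a segment of }C)$. They form at most eight sides.

The *table* of $(P,C)$ stores $S(p,q)$ for all ports $p,q$. These are true similarities, so they account for the nodes in the hole as well. For $|P|\le\sigma$, the *level-$\sigma$ tables* of $P$ are the tables of $(P,C)$ for all $C\in\mathcal C_\sigma$.

### 5.3 Patching together subproblems

Let $T(\sigma)=\tilde O(\delta\,n\,\sigma^{\hat\omega-1})$. By (C1), this is the cost of $O(1)$ products from Corollary 5.2 per cluster of $\mathcal C_\sigma$.

**Lemma 5.4.** *Given the level-$\sigma$ tables of $P$, its level-$2\sigma$ tables can be computed in time $T(\sigma)$.*

*Proof.* By (C2), it suffices to consider a cluster $C$ whose children have known tables. If $C$ has type II, let $D^*$ be the child with the same hole. Let $p\le q$ be ports of $(P,C)$. If $p_y=q_y$, then $S(p,q)=0$, so assume $p_y<q_y$.

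We claim that there is a chain $p=z_0\le z_1\le\dots\le z_j=q$ with $j=O(1)$ such that consecutive points are ports of a common child and
$$S(p,q)=\sum_i S(z_{i-1},z_i).$$

Take an optimal mapping and consider its *top* pairs, those with no paired ancestor. Form a monotone route from $p$ to $q$ that jumps from the start to the end of each top pair and otherwise takes unit steps. Assign the moves of the route to children as follows.

- A jump for $(u,v)$ goes to the child containing $v$.
- A vertical step goes to the child containing the parenthesis that it passes.
- If that node or parenthesis lies in the hole of $C$, the move goes to $D^*$.
- A horizontal step goes with the preceding non-horizontal move, or with the first one if none precedes it.

Cut the route wherever the assigned child changes. At such a point, the two parentheses of $G$ next to its $y$-coordinate are assigned to different children. The parentheses in the hole and the two that enclose it are all assigned to $D^*$. So this $y$-coordinate is a segment endpoint of both children, and the point is a port of both.

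These $y$-coordinates strictly increase along the route, so there are $O(1)$ of them. The points $p$ and $q$ are ports of the first and last child, respectively. Every pair of the mapping lies within a single jump, which gives $S(p,q)\le\sum_iS(z_{i-1},z_i)$. Proposition 3.1(1) gives the reverse inequality and proves the claim.

The table of $(P,C)$ is thus an entrywise maximum, over $O(1)$ sequences of sides, of products of $O(1)$ known matrices. Apply Corollary 5.2. ∎

**Lemma 5.5.** *Let $P$ be the concatenation of pieces $P_1$ and $P_2$, with $|P|\le\sigma$. Given their level-$\sigma$ tables, those of $P$ can be computed in time $T(\sigma)$.*

*Proof.* Let $P_1$ occupy $[a..c]$ and $P_2$ occupy $[c..b]$. Process the clusters $C\in\mathcal C_\sigma$ in order of increasing span length.

If $C$ has hole $[g..g']$, first compute
$$H(x,x')=S\big((x,g),(x',g')\big)\qquad\text{for all }x,x'\in[a..b].$$
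This is trivial for an empty hole. Otherwise, by (C3) and Proposition 3.1(2), $H$ is the product of the analogous matrices for the spans that make up the hole. Those matrices are part of tables of $P$ that have already been computed. By (C3), this step uses $O(n/\sigma)$ products over all clusters.

Now let $p\le q$ be ports of $(P,C)$. Unless $p_x<c<q_x$, the value $S(p,q)$ is in one of the given tables. Otherwise Proposition 3.1(2) gives a cut $t$ with
$$S(p,q)=S(p,(c,t))+S((c,t),q).$$
If $t$ lies in a segment of $C$, both terms are in the given tables.

If not, then $p_y\le g<t<g'\le q_y$. No node of $G[p_y..t)$ straddles $g$, and no node of $G[t..q_y)$ straddles $g'$. Apply Proposition 3.1(2) to both terms, and join the two middle parts by Proposition 3.1(1). For some $x\le c\le x'$, this gives
$$S(p,q)=S(p,(x,g))+H(x,x')+S((x',g'),q).$$
The outer terms are again in the given tables.

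No expression of either form exceeds $S(p,q)$. We maximize both forms with $O(1)$ applications of Corollary 5.2 per cluster. ∎

**Lemma 5.6.** *Let $P$ be the subtree of a node $u$, with $|P|\le\sigma$, and let $P'$ be $P$ without $u$. Given the level-$\sigma$ tables of $P'$, those of $P$ can be computed in $O(n\sigma)$ time.*

*Proof.* Let $P'$ occupy $[a..b]$, so that $P$ occupies $[a-1..b+1]$. For each $v\in G$, the best mapping of $P$ that pairs $u$ with $v$ has weight
$$Y(v)=\eta(u,v)+S\big((a,\mathsf l(v)+1),(b,\mathsf r(v)-1)\big).$$
The last term is in the table of the cluster containing $v$.

For ports $p\le q$ of $(P,C)$, let $\bar p,\bar q$ be obtained by clipping their $x$-coordinates to $[a..b]$. If $(p_x,q_x)\ne(a-1,b+1)$, then $u$ is absent and $S(p,q)=S(\bar p,\bar q)$. Otherwise
$$S(p,q)=\max\Big\{S(\bar p,\bar q),\ \max_{v\in G[p_y..q_y)}Y(v)\Big\}.$$

The inner maximum over $v\in C$ takes $O(\sigma^2)$ time for all $p_y,q_y$, using two-dimensional prefix maxima. The nodes of the hole are either all present or all absent. The maxima of $Y$ over all holes are found by one traversal of $G$. ∎

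### 5.4 Proof of Main Theorem 1

The *level* of a nonempty piece $P$ is the least power of two $\sigma\ge|P|$. We compute the tables of $P$ at its level recursively. The tables of an empty piece are trivial at every level.

- If $P$ is a single tree, recurse on $P$ without its root. Raise the result to level $\sigma$ by Lemma 5.4, and apply Lemma 5.6.
- Otherwise, write $P=P_1P_2P_3$, where $P_2$ is a single tree and $|P_1|,|P_3|\le|P|/2$. Recurse on the three parts, raise them to level $\sigma$, and apply Lemma 5.5 twice.

Finally, raise the tables of $F$ until $G$ is the only cluster. That table contains $\mathrm{sim}(F,G)$.

Apart from its recursive calls, a piece of level $\sigma$ costs $O(T(\sigma))$ time, because the costs of raising levels form a geometric series.

To count the pieces of level $\sigma$, fix a node of $F$ and follow the pieces that contain it. Passing to $P_1$ or $P_3$ lowers the level. Passing to $P_2$ is followed by the removal of a root, which happens at most $h$ times. So the node lies in at most $2h+1$ pieces of level $\sigma$. Each such piece has more than $\sigma/2$ nodes, so there are $O(hn/\sigma)$ of them. The total time is
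$$\sum_\sigma O(hn/\sigma)\cdot T(\sigma)=\tilde O(h\delta n^{\hat\omega})=\tilde O(Wh^2n^{\hat\omega}).\qquad∎$$

## 6 Reductions from Triangles and Cliques to Tree Edit Distance

In this section we prove Main Theorem 3. Let $dd'\le N$. Consider a tripartite graph with parts $I=[0..d)\times[0..d')$ and two copies $K,J$ of $[0..N)$. Its edges have integer weights in $[0..U]$; for triangle detection, $U=0$.

### 6.1 Triangles as walks

A *step* goes from $(b,y)$ to $(b+1,y+s)$ with $s\in\{1,2,3\}$, and we call $b$ its *time*. For even $\alpha$, the *fast line* $\alpha$ is $\{y=3b+\alpha\}$. For odd $\gamma$, the *slow line* $\gamma$ is $\{y=b+\gamma\}$. Every integer point lies on exactly one line: a fast one if $b+y$ is even, and a slow one otherwise.

A step of size $2$ changes the type of line. From the fast line $\alpha$, it lands on the slow line $\gamma$ exactly when its time is $(\gamma-\alpha-1)/2$. The same time takes the slow line $\gamma$ to the fast line $\alpha$. We call these steps *switches*.

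For $i=(a,c)\in I$, let $e=d'(d-a)\in[1..N]$ and define
$$p_a=-2e,\qquad p'_a=10N+2e,\qquad q_c=2c,\qquad q'_c=26N+1-2c.$$
We use four families of lines.

| Vertex | Type | Line | Range |
|---|---|---|---|
| $i\in I$ | fast | $\alpha_i=2c+6e$ | $(0,8N)$ |
| $k\in K$ | slow | $\gamma_k=8N+2k+1$ | $(8N,10N)$ |
| $j\in J$ | fast | $\alpha'_j=-2N-2j$ | $(-4N,-2N]$ |
| $i\in I$ | slow | $\gamma'_i=16N+1-2c-2e$ | $(12N,16N)$ |

These lines are pairwise distinct, since $d'$ divides $e$ and $0\le c<d'$. The point $(p_a,q_c)$ lies on $\alpha_i$, and $(p'_a,q'_c)$ lies on $\gamma'_i$.

All steps at times outside $[-2N..12N)$ are *legal*. Inside this range, the legal steps are those that stay on their line, together with one switch for each edge of the graph:

- an edge $ik$ allows the switch from $\alpha_i$ to $\gamma_k$, at time $4N+k-c-3e\in[0..5N)$;
- an edge $kj$ allows the switch from $\gamma_k$ to $\alpha'_j$, at time $5N+k+j\in[5N..7N)$;
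- an edge $ji$ allows the switch from $\alpha'_j$ to $\gamma'_i$, at time $9N+j-c-e\in[7N..10N)$.

Each of these switches costs the weight of its edge. All other legal steps are free.

**Lemma 6.1.** *For $i=(a,c)$, the legal walks from $(p_a,q_c)$ to $(p'_a,q'_c)$ correspond to the triangles through $i$, and cost equals weight. Each such walk extends at no cost to a legal walk from $(-20N,-40N)$ to $(20N,40N)$.*

*Proof.* The walk takes place within the restricted times. It starts on $\alpha_i$ and ends on $\gamma'_i$, so it must visit lines $\alpha_i,\gamma_k,\alpha'_j,\gamma'_i$ for a triangle $ikj$. Conversely, the three switches of a triangle occur in the right order and between times $p_a$ and $p'_a$.

To extend the walk, follow $\alpha_i$ back to time $-2N$ and $\gamma'_i$ forward to time $12N$. It remains to rise by $34N+\alpha_i$ in the first $18N$ steps, and by $28N-\gamma'_i$ in the last $8N$ steps. Both averages lie between $1$ and $3$, and all steps at these times are legal. ∎

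### 6.2 Walks as mappings

The forest $F$ has a *block* for each $b\in[-20N..20N)$, in this order. A block is a tree with five nodes. Its root has two children: a *middle node* with two leaf children, followed by a third leaf. For each $a\in[0..d)$, add a node $s_a$ above exactly the blocks in $[p_a..p'_a)$. These ranges are nested, and $F$ has height $d+3$.

The forest $G$ has a leaf for each $y\in[-40N..40N)$, in this order. For each $c\in[0..d')$, add a node $s'_c$ above exactly the leaves in $[q_c..q'_c)$. The height of $G$ is $d'+1$.

A *move* is a pair $(u,y)$ of a block node and a leaf of $G$. It *covers* $y$ and the $\ell(u)\in\{1,2,3\}$ leaves in the subtree of $u$. The moves of a mapping cover disjoint sets of leaves, in the same order in both forests. For $u$ in block $b$, the move $(u,y)$ is *permitted* if one of the following holds:

- $u$ is the first leaf, and the step of size $3$ from $(b,y)$ is legal;
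- $u$ is the middle node, and the step of size $2$ from $(b,y)$ is legal;
- $u$ is the root, and the step of size $1$ from $(b,y)$ is legal;
- $u$ is the second or third leaf.

In the first three cases the move costs as much as the step, and in the last case it is free.

A block can be fully covered in three ways: by its three leaves, by its middle node and third leaf, or by its root. These use $3$, $2$ and $1$ leaves of $G$, respectively, and the first move determines which way is used. Hence, among mappings that consist of permitted moves, those covering exactly the blocks in $[b..b')$ and the leaves in $[y..y')$ correspond to the legal walks from $(b,y)$ to $(b',y')$.

*Proof of Main Theorem 3(1).* Let $H=3U+1$ and $M=2H$. Give a permitted move $(u,y)$ the weight $\eta=(\ell(u)+1)M$ minus its cost. Give every pair $(s_a,s'_c)$ the weight $H$, and all other pairs the weight $0$. Let $\Phi$ be $M$ times the total number of leaves in both forests.

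We claim that $\mathrm{sim}(F,G)=\Phi+H-w^*$ if the lightest triangle has weight $w^*$, and that $\mathrm{sim}(F,G)\le\Phi$ if there is no triangle. Note that $H-w^*\ge1$.

Given a triangle through $(a,c)$, take the moves of the extended walk from Lemma 6.1 together with the pair $(s_a,s'_c)$. This is a mapping, and its weight is $\Phi+H$ minus the weight of the triangle.

Conversely, take any mapping and drop its pairs of weight zero. Suppose it has $r$ pairs of the form $(s_a,s'_c)$ and leaves $z$ leaves uncovered. Its weight is $\Phi-Mz+rH$ minus the cost of its moves.

Consider two consecutive such pairs $(s_a,s'_c)$ and $(s_{\bar a},s'_{\bar c})$, with $a<\bar a$ and $c<\bar c$. Moves from the blocks in $[p_a..p_{\bar a})$ must use leaves in $[q_c..q_{\bar c})$. There are at least $2d'$ such blocks and fewer than $2d'$ such leaves, so one of the blocks is uncovered. These ranges of blocks are disjoint, and therefore $z\ge r-1$.

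If $z\ge1$, the weight is at most $\Phi-2Hz+(z+1)H\le\Phi$. So a weight above $\Phi$ forces $z=0$ and $r=1$. The moves below the pair $(s_a,s'_c)$ then form a legal walk from $(p_a,q_c)$ to $(p'_a,q'_c)$. Lemma 6.1 completes the proof of the claim.

To realize $\eta$ by costs, give all nodes distinct labels and let $\Lambda=4M\ge\max\eta$. Insertions and deletions cost $\Lambda$. Relabeling between $u\in F$ and $v\in G$ costs $2\Lambda-\eta(u,v)$, and every other change of label costs $\Lambda$. All nonzero costs lie in $[\Lambda..2\Lambda]$, so they form a metric. For $U=0$, we have $2\Lambda=16$. ∎

*Proof of Main Theorem 3(2).* Make the graph tripartite by copying its vertices, and shift its weights into $[0..U]$. Take $d=N$ and $d'=1$. Replace $G$ by the subtree of $s'_0$, which is a star, and define $\Phi$ for the new pair of forests. Increase $\eta(s_a,s'_0)$ by $M$ times the number of leaves of $F$ outside the subtree of $s_a$.

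A mapping with no pair $(s_a,s'_0)$ has weight at most $\Phi$. Now consider one that contains such a pair. All its other pairs lie below it. If $z$ leaves below the pair are uncovered, the weight is $\Phi+H-Mz$ minus the cost of the moves. This exceeds $\Phi$ only if $z=0$, so Lemma 6.1 gives the same claim as before. Define the costs as above, with $\Lambda=\max\eta$. ∎

### 6.3 Unit costs

*Proof of Main Theorem 3(3).* Let the given graph have vertex set $[0..\rho)$. Put $B=12\rho$, $N=B^t$, $d=N$ and $d'=1$. Then $c=0$, and the vertices of $I$ are indexed by $e\in[1..N]$.

For a tuple $x\in[0..\rho)^t$, let $\langle x\rangle=\sum_{s=0}^{t-1}x_sB^s$. The tuple is represented by $e=1+\langle x\rangle$ in $I$, and by $\langle x\rangle$ in $K$ and in $J$. Join two tuples from different parts if together they form a $2t$-clique. All other vertices are isolated. This tripartite graph has a triangle exactly when the given graph has a $3t$-clique. We never build it explicitly.

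**Testing a move.** The switches of the three edge families start at the following points $(b,y)$:
$$(4N+k-3e,\ 12N+3k-3e),$$
$$(5N+k+j,\ 13N+1+3k+j),$$
$$(9N+j-e,\ 25N+j-3e).$$
In each family, the switch for tuples $x,x'$ therefore starts at
$$(b,y)=(b^*,y^*)+Q\,(\langle x\rangle,\langle x'\rangle).$$
Here $(b^*,y^*)$ depends only on the family, and so does $Q$, an invertible $2\times2$ integer matrix with entries in $[-3..3]$. The time $b$ determines the family.

An integer has at most one expansion with $t$ digits in base $B$, all strictly between $-6\rho$ and $6\rho$. Write $b_s$ and $y_s$ for these digits of $b-b^*$ and $y-y^*$. For the switch above, $(b_s,y_s)=Q(x_s,x'_s)$.

So, at a time $b$ in the range of a family, the step of size $2$ from $(b,y)$ is legal exactly when both expansions exist and $t^2$ tests pass. The test for $(s,s')$ checks that $Q^{-1}(b_s,y_s)$ and $Q^{-1}(b_{s'},y_{s'})$ are pairs of vertices and that these vertices form a clique. The clique must have size four if $s\ne s'$, and size two if $s=s'$. About $b$, this test needs only the family and the digits $b_s,b_{s'}$.

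Every other move is always permitted, never permitted, or decided by the parity of $y$. Put $M=t^2$. We can thus assign to each block node $u$ a list of *questions* $\theta_1(u),\dots,\theta_M(u)$ from a universe of size $O(\rho^2)$, such that $(u,y)$ is permitted exactly when $y$ accepts all of them. Each acceptance can be decided in constant time.

**Gadgets.** For a block node $u$ with $\ell=\ell(u)$, let $f_u$ be the string
$$(\ell,1,\theta_1(u))\cdots(\ell,M,\theta_M(u))$$
followed by $\ell M$ copies of a letter $\#_\ell$. Its length is $(\ell+1)M$.

For a leaf $y$ of $G$ and $\ell\in\{1,2,3\}$, the string $g^\ell_y$ lists, for $m=1,\dots,M$ in order, all letters $(\ell,m,\theta)$ such that $y$ accepts $\theta$ as its $m$-th question. It ends with $\ell M$ copies of $\#_\ell$. Let $g_y=g_y^1g_y^2g_y^3$. Then $f_u$ is a subsequence of $g_y$ exactly when $(u,y)$ is permitted. Let $R=\Theta(\rho^2)$ bound all the lengths $|g_y|$.

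Replace each leaf $y$ of $G$ by a path that spells $g_y$ from top to bottom. Replace each block node $u$ by a path that spells $f_u$, with $R$ *dummy* nodes before each letter and after the last one. The children of $u$ hang from the bottom of this path. Dummy nodes carry a label that does not occur in $G$. All nodes $s_a$ and the node $s'_0$ share one further label.

The resulting forests $\hat F$ and $\hat G$ have $\Theta(N\rho^2)=\Theta(\rho^{t+2})$ nodes in total, and $\hat G$ has height $O(\rho^2)$. Let $\Phi$ be $M$ times the total number of leaves. We claim that there is a triangle exactly when
$$\mathrm{sim}(\hat F,\hat G)\ge|\hat G|+\Phi+1.$$
For unit costs, the weight of a mapping is its number of pairs plus its number of pairs with equal labels.

**From a triangle to a mapping.** Take the mapping from Section 6.2, which covers every leaf and contains a pair $(s_a,s'_0)$. For each of its moves $(u,y)$, pair the letters of $f_u$ with an occurrence of $f_u$ in $g_y$. Pair the other nodes of $g_y$ with dummy nodes on the path of $u$. Now every node of $\hat G$ is paired, and $\Phi+1$ pairs have equal labels.

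**From a mapping to a triangle.** A mapping of weight at least $|\hat G|+\Phi+1$ has at least $\Phi+1$ pairs with equal labels. Keep only these pairs.

Going down a path of $\hat F$, the values $\ell$ in the labels never increase. Going down the path of a leaf $y$, they never decrease. So all pairs on the path of $y$ have the same $\ell$, and they use the path of a single block node $u$. Nodes on the paths of different leaves of $G$ are incomparable, so the corresponding block nodes are distinct and incomparable.

We thus obtain moves $(u,y)$ that form a mapping between $F$ and $G$. Each accounts for at most $(\ell(u)+1)M$ pairs, with equality only if it is permitted. At most one further pair uses $s'_0$.

Reaching $\Phi+1$ pairs therefore requires that all leaves are covered, all moves are permitted, and some pair $(s_a,s'_0)$ is present. The moves below that pair form a legal walk from $(p_a,q_0)$ to $(p'_a,q'_0)$. Lemma 6.1 gives a triangle. ∎
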